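# Every ergodic transformation of type III has a $C^1$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every ergodic nonsingular transformation of type III is isomorphic to a $C^1$ diffeomorphism of any prescribed closed manifold of dimension at least five, restricted to an invariant set of nearly full volume. Nothing is assumed about the Radon–Nikodym cocycle or the rate of recurrence. The proof also covers type $\mathrm{II}_\infty$.

## 1. Introduction

The smooth realization problem asks which abstract measurable systems are isomorphic to diffeomorphisms of compact manifolds, with a measure that comes from volume. For probability preserving transformations it goes back to von Neumann; see [FK, Problem 7.7]. In that case finite entropy is necessary already in class $C^1$, and according to the recent preprint [OA] it is not sufficient in class $C^\infty$. A diffeomorphism is always nonsingular, but it need not preserve any measure in the volume class. The problem therefore extends naturally to transformations of type III.

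Earlier work on type III concerns orbit equivalence or particular examples. Katznelson [Ka] realized the orbit equivalence classes of product odometers by circle diffeomorphisms, and Hawkins [H] found diffeomorphisms outside these classes. Bruin and Hawkins [BH] built $C^1$ expanding maps of type III from product measures. Kosloff constructed inhomogeneous Markov shifts of type $\mathrm{III}_1$ [K1] and used them to obtain $C^1$ Anosov diffeomorphisms of that type [K2]. At the end of [K1] he asks for shifts of the other Krieger types, with a view to new diffeomorphisms. In these constructions the measure is designed together with the map. General models up to isomorphism are known for measure preserving transformations on noncompact manifolds [AOW].

Here the manifold is compact and the transformation is arbitrary.

**Theorem 1.** *Let $T$ be an invertible ergodic nonsingular transformation of a nonatomic standard probability space $(X,\mu)$, with no equivalent invariant probability. Let $\mathcal M$ be a closed connected Riemannian manifold of dimension $D\ge5$, and let $\varepsilon>0$. Then there are a $C^1$ diffeomorphism $f$ of $\mathcal M$ and an invariant Borel set $Y$ with $\operatorname{vol}(\mathcal M\setminus Y)<\varepsilon$ such that $(X,\mu,T)$ is isomorphic to $(Y,\operatorname{vol}|_Y,f)$.*

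Thus every isomorphism invariant property of ergodic type III transformations occurs for a $C^1$ diffeomorphism with an absolutely continuous measure. In particular, the theorem applies to the shifts of [K1] themselves and to every ergodic nonsingular Bernoulli or Markov shift of type III. We do not claim that $Y$ has full volume or that $f$ is Anosov.

Several known ideas enter the proof. The diffeomorphism is a limit of tower constructions, in the spirit of Anosov and Katok [AK]. Digits are stored in Cantor sets of positive measure, as in Bowen [Bo]. Running a reversible computation on a Cantor set by a smooth map goes back to Moore [Mo]; see also [CMPP]. We use Beneš networks [Be] and random hashing in the spirit of [ILL], and our hierarchy of gates resembles that of [V].

Section 2 contains definitions and four elementary lemmas. Section 3 realizes a finite set of weighted words at a cost independent of their length, and iterates this to prove the theorem. Section 4 lists remaining questions.

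## 2. Preliminary definitions

Logarithms are to base 2. The letters $C$ and $c$, when used as constants, are positive and depend only on $D$.

### 2.1. Nonsingular ergodic theory

An invertible transformation is *nonsingular* if it preserves null sets in both directions. An *isomorphism* is a bimeasurable equivariant bijection between invariant conull sets that preserves the measure class. On a nonatomic space an ergodic transformation is conservative and aperiodic. It is of *type* $\mathrm{II}_\infty$ if it preserves an equivalent infinite $\sigma$-finite measure, and of *type* III if it preserves no equivalent $\sigma$-finite measure.

Fix $T$ as in Theorem 1. We write $\|\nu\|$ for total variation.

**Lemma 2.** *For every finite $\nu\ll\mu$ and $\delta>0$ there is a set $U$ with $\nu(X\setminus U)\le\delta\|\nu\|$ such that orbit segments of length $H$ visit $U$ only $o(H)$ times, uniformly.*

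*Proof.* By the Hajian–Kakutani theorem [HK], the absence of an equivalent invariant probability gives a set $W$ of positive measure with infinitely many disjoint images $T^{n_1}W,T^{n_2}W,\dots$, where $0<n_1<n_2<\cdots$. For every $L$, a segment of length $H$ visits $W$ at most $(H+n_L)/L$ times. By ergodicity, $U=\bigcup_{|i|\le m}T^iW$ works for large $m$. ∎

A *castle* is a partition of $X$ into finitely many Rokhlin towers. A *column* is an orbit segment from the base of a tower to its top. The next lemma is a variant of Alpern's [Al].

**Lemma 3.** *For every finite $\nu\ll\mu$, small $\delta>0$ and $H\ge1/\delta$ there is a castle with heights $H$ and $H+1$, both occurring, in which the points within $2\delta H$ steps of an end of their column have measure at most $8\delta\|\nu\|$.*

*Proof.* Choose a set $B$ of positive measure with return times at least $10H^2$. Take it so small that the points within $5H^2$ steps of $B$ have $\nu$-measure at most $\delta\|\nu\|$. Between consecutive visits to $B$, cut the orbit at the positions congruent to $r$ modulo $H$ that are at least $2H^2$ from both visits. Divide the two end pieces into pieces of lengths $H$ and $H+1$, using both. A point farther than $5H^2$ from $B$ is within $2\delta H$ of a cut for at most $7\delta H$ values of $r$. Average over $r$. ∎

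### 2.2. Motions of boxes

Let $\Omega=[-1,1]^D$. A *box* is a product of nondegenerate compact intervals. Between two boxes there is a unique affine bijection with positive diagonal linear part. We call it the *standard map* and use it to identify boxes. A *family* is a finite collection of disjoint boxes in $\Omega$.

A *motion of length $L$* of a family is a path of maps $\phi_\tau$ into $\Omega$, $0\le\tau\le L$, piecewise $C^1$ in $\tau$ and affine on each box. We require that $\phi_0$ be the identity, that $\phi_L$ be standard on each box, and that

$$|\dot\phi_\tau x|\le1,\qquad |\dot\phi_\tau x-\dot\phi_\tau x'|\le|\phi_\tau x-\phi_\tau x'|. \tag{2.1}$$

Each $\phi_\tau$ is then injective. Allowing a constant in (2.1), or a bounded excursion outside $\Omega$, changes $L$ to at most $C(L+1)$. Motions can be reversed, concatenated and restricted to sub-boxes.

A family is *scattered* if it consists of congruent cubes whose mutual distances are at least their side. Motions can be run simultaneously inside the cubes of a scattered family, at the price of a factor $C$ in length.

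For $K\ge1$, a family has *complexity at most $K$* if a motion of length at most $K$ takes it to cubes whose sides and mutual distances are at least $2^{-K}$. Such a family has at most $2^{CK}$ members.

**Lemma 4.**

(a) *Split the coordinates into groups, and in each group take disjoint cubes with sides and mutual distances at least $2^{-K}$. The family of their products has complexity at most $CK$.*

(b) *If each box of a family of complexity at most $K$ is replaced by a family of complexity at most $K$, placed by the standard map, the result has complexity at most $CK$.*

(c) *Two families of complexity at most $K$ with the same index set are joined by a motion of length at most $CK$.*

*Proof.* (a) It suffices to treat one group. Contract each cube about its centre by $1-\theta$, where $\dot\theta=\theta+2^{-K}$, until $\theta=1/2$. Two cubes of original sides $s,s'$ are at distance at least $c(2^{-K}+\theta(s+s'))$, which controls their relative velocities. Then contract at bounded exponential rates to a common side. The result is scattered.

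(b) Scatter the outer family and run the inner motions.

(c) By (a) we may assume that the cubes are very small, of side $2^{-C'K}$, with $2^{-K}$-separated centres. From now on we only translate them. There is a line on which the projections of the centres are $2^{-CK}$-separated. Multiply the orthogonal components by $\theta$, where $\dot\theta=-(\theta+2^{-CK})$ and $\theta$ goes from 1 to 0. This brings the centres onto the line in time $CK$. Do this for both families, and rotate so that the centres become $t_i\mathbf e_1$ and $t_i'\mathbf e_2$. Both configurations arise by the same flattening from $t_i\mathbf e_1+t_i'\mathbf e_2$. ∎

**Lemma 5.** *Suppose a motion has length $L\le\eta b$, with $\eta$ small and $b$ an integer. Then there are smooth diffeomorphisms $g_1,\dots,g_b$, supported in the interior of $2\Omega$, with $\|g_i-\mathrm{id}\|_{C^1}\le C\eta$ and $g_i\phi_{(i-1)L/b}=\phi_{iL/b}$.*

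*Proof.* The displacement in one step is $2\eta$-Lipschitz, bounded by $\eta$, and affine on each of finitely many disjoint compact convex sets with interior. Extend it affinely to small neighbourhoods of these sets, at most doubling the bounds. Extend it to $\mathbb R^D$ by McShane's formula, truncate, convolve with a narrow even kernel, and cut off outside $\Omega$. The convolution does not change it on the original sets. ∎

## 3. Construction of the models

### 3.1. Idea of the construction

Suppose a diffeomorphism already carries boxes along the columns of a castle, with volumes that reproduce the measure. A taller castle prescribes words in the names of the old towers, and a small perturbation must make the boxes follow these words.

Lemma 2 lets us forget the old names outside a set of density zero. This keeps the next alphabet small, but gives no bound on the length of the words. We therefore need a mechanism whose cost per letter depends only on the alphabet.

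**Proposition 6.** *Let $a\ge C$ be an integer and let $\mathcal A$ have at most $2^a$ letters. Let $\mathcal W$ be a set of words with lengths between $2$ and $N$. Let $p(w,t)$, $0\le t<|w|$, be positive weights of sum $1$ with*

$$p(w,t+1)=2^{k(w_t)}p(w,t),\qquad k:\mathcal A\to\mathbb Z\cap[-a,a].$$

*There are a family of $2^{8a}$ boxes of complexity at most $Ca$, called cells, some of them labelled by letters, an integer $M$, and disjoint boxes $B(w,t,i)$, $1\le i\le M$, with the following properties.*

(i) *$B(w,t,i)$ lies in a cell labelled $w_t$. Its sides are at most half those of the cell, and it occupies a proportion at least $(1-C/a)2^{8a}p(w,t)/M$ of the cell.*

(ii) *One motion of length at most $Ca$ takes every $B(w,t,i)$ with $t<|w|-1$ onto $B(w,t+1,i)$.*

(iii) *Relative to each cell, the boxes with $t=0$ form a family of complexity at most $CNa$. So do those with $t=|w|-1$.*

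The essential point is that $N$ does not appear in (ii).

A point will be a binary string. Its successive portions describe longer and longer windows of $w$ around $t$, each conditionally on the previous one, so that volume reproduces the weights. As $t$ advances, blocks of the past and of the future must change places in this description. Handling all their digits one by one would cost a fixed amount at every dyadic scale.

Instead, most digits are carried by one baker's map shared by all scales. The number handled individually is comparable to the pointwise mutual information of the two blocks, up to a logarithmic term. These numbers telescope along *every* word, so the operations fit into disjoint time slots. A pointwise bound is needed because in type III the weights along an orbit can concentrate on an arbitrary sparse set of times.

Sections 3.2–3.4 prove the proposition.

### 3.2. Transposing two strings

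Fix a large integer $n$ and put $g=20\lceil\log n\rceil$. A *task* is one of three operations on binary strings.

- An *exchange* swaps two adjacent blocks.
- A *slide* reads a block of $L$ digits as an integer and adds an amount of absolute value at most $2^{L-g}$, without overflow.
- A *permutation* permutes the $2^L$ values of a block of $L$ digits.

The amount of a slide, and the choice of permutation, may depend on the digits preceding the block. A permutation costs $L$, and the other tasks cost 1. A *program* is a sequence of at most $C$ tasks. Its *shape* lists the kinds of tasks and the positions of their blocks.

Consider strings $\alpha$ and $\beta$ of two fixed lengths, each divided into *types*. Let $F(\alpha,\beta)\ge0$ depend only on the types. A *transposition for $F$ with $r$ extra digits* consists of the following data.

- Integers $m(\alpha,\beta)\ge2^rF(\alpha,\beta)$ that depend only on the types and vanish exactly where $F$ does. An *edge* is a triple $(\alpha,\beta,i)$ with $1\le i\le m(\alpha,\beta)$.
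- Two injective encodings of the edges, as $\alpha\beta^*$ and as $\beta\alpha^*$, with $|\beta^*|=|\beta|+r$ and $|\alpha^*|=|\alpha|+r$. The partial decoding map $\beta^*\mapsto\beta$ must depend only on the type of $\alpha$, and symmetrically.
- A program that converts the first encoding into the second.

**Lemma 7.** *Suppose $|\alpha|,|\beta|\le20n$, $F\le2^\ell$ for an integer $\ell\ge0$, and all row and column averages of $F$ are at most $1-n^{-3}$. Then there is a transposition with $2g$ extra digits and cost at most $C(\ell+g)$. Its shape depends only on $|\alpha|,|\beta|,\ell,n$.*

*Proof.* Put $m_0=\lceil2^{2g}F/(2^g-1)\rceil$ and $m=(2^g-1)m_0$. Write edges as $(\alpha,\beta,i,\kappa)$ with $1\le i\le m_0$ and $0\le\kappa\le2^g-2$. The function $m_0/2^g$ is at most $2^{\ell+2}$, and its row and column averages are at most $1-n^{-3}/2$.

Let $L=2\ell+g$. Split $\beta=\beta_1\beta_2$ with $|\beta_1|=\min(L,|\beta|)$, and split $\alpha$ likewise. Put $\tilde\beta=\beta_2+\psi(\beta_1)$ modulo $2^{|\beta_2|}$, where $\psi$ is chosen so that, for all $\alpha$ and all values of $\tilde\beta$,

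$$\sum_{\beta_1}m_0\bigl(\alpha,\ \beta_1(\tilde\beta-\psi(\beta_1))\bigr)\le2^{|\beta_1|+g}. \tag{3.1}$$

If $|\beta|\le L$, this is the bound on the rows. Otherwise choose the values of $\psi$ independently and uniformly. By Hoeffding's inequality, each instance of (3.1) fails with probability at most $\exp(-2^gn^{-6}/32)<2^{-40n}$. So a suitable $\psi$ exists.

By (3.1), the pairs $(\beta_1,i)$ compatible with $(\alpha,\tilde\beta)$ can be numbered by strings $\omega$ of length $|\beta_1|+g$, in a way that depends only on $\tilde\beta$ and the type of $\alpha$. Set $\beta^*=\kappa\tilde\beta\omega$. Symmetrically define $\tilde\alpha=\alpha_2+\psi'(\alpha_1)$ and $\alpha^*=\kappa\tilde\alpha\omega'$.

Starting from $\alpha\beta^*$, exchange $\alpha_2$ and $\kappa$, and slide $\kappa\alpha_2$ by $\psi'(\alpha_1)$. There is no overflow because $\kappa\le2^g-2$, and the block becomes $\kappa'\tilde\alpha$. Further exchanges give

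$$\tilde\alpha\,\tilde\beta\,\alpha_1\kappa'\omega.$$

The corresponding steps applied to $\beta\alpha^*$ give $\tilde\alpha\,\tilde\beta\,\beta_1\kappa''\omega'$. For fixed $\tilde\alpha\tilde\beta$, each of the two tails determines the edge, and they have the same length, at most $2L+2g$. One permutation converts the first tail into the second. Now undo the steps on the second side. ∎

The next lemma makes the cost depend on the individual edge.

**Lemma 8.** *Suppose $|\alpha|,|\beta|\le15n$ and all row and column averages of $F$ are at most $1-1/n$. Then there is a transposition with $7g$ extra digits whose program has three phases.*

- *The first and third phases cost at most $Cg$, and their shapes depend only on $|\alpha|,|\beta|,n$.*
- *The second phase does not touch the first $g$ digits. For given $F$, its shape is determined by the first $g/2$ digits. On an edge over $(\alpha,\beta)$ it costs at most $C(g+\log(2+F(\alpha,\beta)))$.*

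*Proof.* The *class* of $(\alpha,\beta)$ is $\chi=\lceil\log(2+F)\rceil\le|\beta|+2$. Let $F_\chi$ be the restriction of $F$ to class $\chi$, extended by zero. Let $R_\chi(\alpha)$, $R'_\chi(\beta)$ and $\bar F_\chi$ be its row, column and total averages. Put $\gamma=n^{-2}$, and let $t_\chi$ be the least positive multiple of $2^{-g/2}$ that is at least $(1+3\gamma)\bar F_\chi$.

Since $\sum t_\chi\le1$, we can assign to class $\chi$ a proportion $t_\chi$ of the *headers* $\zeta\in\{0,1\}^g$, according to their first $g/2$ digits. For a header of class $\chi$ put

$$F^1(\alpha,\zeta)=(1+\gamma)R_\chi(\alpha)/t_\chi,\qquad F^3(\beta,\zeta)=(1+\gamma)R'_\chi(\beta)/t_\chi.$$

Put both equal to zero on unassigned headers. They satisfy Lemma 7 with $\ell=g$. We obtain multiplicities $m^1,m^3$ and programs $\alpha\zeta^*\to\zeta A$ and $\beta\zeta^{**}\to\zeta B$. Given $\zeta$, the string $A$ determines $\alpha$ and inherits its type, and likewise for $B$. Unused strings form a separate type.

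For each $\zeta$ of class $\chi$ put

$$F^2(A,B)=\frac{2^{4g}F_\chi(\alpha,\beta)}{t_\chi\,m^1(\alpha,\zeta)\,m^3(\beta,\zeta)},$$

with value zero on unused strings. Then $F^2\le2^{\chi+5g}$. Its row average is $2^{2g}R_\chi(\alpha)/(t_\chi m^1)\le1/(1+\gamma)$, and the same bound holds for columns. Lemma 7 gives $m^2$ and a program $AB^*\to BA^*$.

The three phases are

$$\alpha\,\zeta^*B^*\ \longrightarrow\ \zeta AB^*\ \longrightarrow\ \zeta BA^*\ \longrightarrow\ \beta\,\zeta^{**}A^*.$$

The total multiplicity is $\sum_\zeta m^1m^2m^3\ge2^{7g}F$. Given the type of $\alpha$, the string $\zeta^*B^*$ determines first $\zeta$, then $B$, then $\beta$. The other side is symmetric. ∎

### 3.3. The machine

**Windows.** Extend each word to $\mathbb Z$ by a left blank and a different right blank. Let the weights decay by a factor $2^{-a}$ per step away from the word, and renormalize. The ratio of consecutive weights is now a function of the two letters involved.

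Add to the letter at $t\ne0$ the residues modulo $2^6$ of $t$ and of its odd part. At $t=0$ add $(0,0)$. Then

$$\text{the letters on an interval of length }2^i\text{ determine its position modulo }2^{i+4}. \tag{3.2}$$

Indeed, suppose two positions differ by an integer of 2-adic valuation $v<i+4$. If $v<6$, the first residue detects this. Otherwise the interval contains a point of valuation $v-4$, and the second residue detects it there.

For an interval $I\ni t$, let $P_t(w|_I)$ be the total weight of the pairs $(w',t')$ whose letters on $I+t'-t$ agree with $w|_I$. For $I\subset I'$, the ratio

$$P(I'|I)=P_t(w|_{I'})/P_t(w|_I)$$

does not depend on $t\in I$. We suppress the pattern of letters from this notation.

A *block of level $j$* is an interval $[i2^j,(i+1)2^j)$. For real $\tau$, let $V_j(\tau)$ be the union of the two level $j$ blocks whose common endpoint is nearest to $\tau$. Put $V_{-1}(\tau)=\{\lfloor\tau\rfloor\}$. These windows increase with $j$, and $V_j$ changes only at midpoints of level $j$ blocks. Put $n_j=2^ja$, and let $g_j$ be the corresponding value of $g$.

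**Registers.** A *register* for $I\subset I'$ is a string of fixed length with a partial decoding map to patterns on $I'$. The decoding may depend on the pattern on $I$. Let $Q(I'|I)$ be the proportion of strings that decode to a given pattern. We construct registers for which

$$Q(I'|I)=P(I'|I)\,\frac{\rho(I')}{\rho(I)},\qquad\rho\ge1-\frac6a, \tag{3.3}$$

where $\rho(I)$ depends only on the pattern on $I$. Concatenation preserves (3.3).

Encode a letter $\xi$ of total weight $P(\xi)$ by $\#\xi=\lceil(1-1/a)2^{2a}P(\xi)\rceil$ strings of length $2a$, and put $\rho(\xi)=2^{-2a}\#\xi/P(\xi)$.

Let $\xi\eta$ be a pair of consecutive letters. Write its weight ratio as $2^k$, with $k=k^+-k^-$ the decomposition into positive and negative parts. Let $P_0(\xi\eta)$ be its weight when based at $\xi$. Take the least integer $m\ge1$ with

$$\#\xi\,\#\eta\;m\,2^{k^-}\ge(1-2/a)\,2^{6a}P_0(\xi\eta).$$

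Given $\xi$, encode $\eta$ by $\#\eta\,m2^{k^-}$ strings of length $4a$. These fit, since their total number is at most

$$2^{4a}\frac{1-2/a}{1-1/a}+2^{3a}\le2^{4a}.$$

Symmetrically, given $\eta$, encode $\xi$ by $\#\xi\,m2^{k^+}$ strings. Both registers satisfy (3.3) with the same $\rho(\xi\eta)\ge1-2/a$.

**Gates.** For a block $c$ of level $j$, let $c^+$ be the next block. Let $c^-$ be the preceding block if $c$ is the right half of its parent, and the two preceding blocks otherwise. Write $\hat c=c^-cc^+$ for the union.

Suppose registers $\alpha$ for $c\subset c^-c$ and $\beta$ for $c\subset cc^+$ are given. Suppose also that $\rho\ge1-\delta$ on $c^-c$ and on $cc^+$. Fix the pattern on $c$, let the type of a string be the pattern it encodes, and set

$$F=\frac{(1-\delta-1/n_j)\,P(\hat c|c)}{\rho(c)\,Q(c^-c|c)\,Q(cc^+|c)}.$$

Put $F=0$ on strings that encode nothing. The nonzero row averages equal $(1-\delta-1/n_j)/\rho(c^-c)\le1-1/n_j$, and similarly for columns.

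Lemma 8, with $n=n_j$, gives registers $\beta^*$ for $c^-c\subset\hat c$ and $\alpha^*$ for $cc^+\subset\hat c$. They satisfy (3.3) with a common value $\rho(\hat c)\ge1-\delta-1/n_j$. We call this transposition the *gate at $c$*, and write $m(c)$ for its multiplicity on the word under consideration.

Suppose we have registers from each of two adjacent level $j$ blocks to their union. Let $A=A_0A_1$ and $B=B_0B_1$ be adjacent blocks of level $j+1$.

1. The gate at $A_1$ gives registers for $A\subset AB_0$ and $A_1B_0\subset AB_0$.
2. The gate at $B_0$, with $\alpha$ the concatenation $B_0\subset A_1B_0\subset AB_0$, gives registers for $AB_0\subset AB$ and $B\subset AB$.
3. Concatenation gives a register for $A\subset AB$.

This continues the induction. The total loss in $\rho$ is at most $2/a+2\sum_j1/n_j=6/a$.

The lengths $D_j$ of the registers from a level $j$ block to a pair satisfy $D_0=4a$ and $D_{j+1}=2D_j+14g_j$. Thus $4n_j\le D_j\le5n_j$, and Lemma 8 does apply. Put $S_{-1}=2a$ and $S_j=S_{j-1}+D_j\le12n_j$.

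We can now prove the telescoping bound. For a block $B$, let $\mathcal N(B)$ be the number of strings encoding $B$ given the preceding block $A$. The construction gives

$$\mathcal N(B)=\mathcal N(B_0)\,\mathcal N(B_1)\,m(A_1)\,m(B_0).$$

Iterate this and use $\mathcal N(c)\le2^{D_j}$. For every word and every block $c$ of level $j$ we obtain

$$\sum_{c'}\log m(c')\le5n_j, \tag{3.4}$$

where $c'$ runs over the blocks for which $(c')^+$ is a proper sub-block of $c$.

**Runs.** Let $J$ be least with $2^J\ge8N$. For $0\le\tau\le N$ the window $V_J$ is constant and contains the whole word. The string $z$ describing $(w,\tau)$ is the concatenation of the registers for

$$\emptyset\subset V_{-1}\subset V_0\subset\dots\subset V_J.$$

The part describing $V_j$ ends at *depth* $S_j$.

When $\tau$ crosses the midpoint of a level $j$ block $c$, we have $V_{j-1}=c$. The required change of $z$ is exactly $\alpha\beta^*\to\beta\alpha^*$ for the gate at $c$, and it takes place at depths in $(S_{j-1},S_{j+1}]$.

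We execute this gate while $\tau$ is within $2^{j-5}$ of the midpoint, and call it *active* during that time. Two distinct gates can be active together only if their levels differ by at least 4, so they use disjoint ranges of depths. If a lower gate $c'$ is ever active together with $c$, then $\hat c'$ lies in the middle half of $c$. That middle half is $V_{j-2}$.

At an integer time only $V_{-1}$ changes, from $\xi$ to $\eta$. The two descriptions of $\xi\eta$ have cardinalities in ratio $2^k$. We use an auxiliary string $v$, the *reservoir*. Remove its first $k^+$ digits, and apply a fixed bijection from these digits and the old description to the new description together with $k^-$ digits. Put the latter at the front of $v$. We call this the *surface step*.

Besides $z$ and $v$ we use three strings $y,u,s$, initially arbitrary. We call $z,y,u,s$ the *tracks*, and regard their digits as $\pm1$. Each unit of time is divided into $K_0a$ *slots*, where $K_0$ is a large constant.

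In each slot at most two *moves* are made, followed by a *conveyor step*. The conveyor step removes the first digit of $u$ and puts it in front of $s$. A move has a range of depths $(d_1,d_2]$. At all these depths it applies to $(z_d,y_d,u_d,s_d)$ one rotation by a multiple of $\pi/2$ in a coordinate plane. The angle may depend on the digits at depths at most $d_1$. A quarter turn carries a block from one track to another and changes signs only in the block it displaces.

Tasks are executed as follows.

- *Exchange of blocks of lengths $l,l'$.* In slot $\sigma$ put the upper block on $s$ and the lower block on $u$. Return them to $z$ in slots $\sigma+l'$ and $\sigma+l$ respectively.
- *Permutation of a block of length $L$ ending at depth $d$.* By Beneš's theorem [Be], a permutation of $\{\pm1\}^L$ is a product of $2L-1$ maps, each of which flips one digit or not according to the others. The target digits can be taken in the order $L,\dots,1,\dots,L$. Use $z$ and $y$ as the two halves of a tape whose head is at $z_d$. To advance the head, move $z_d$ to $y_d$, raise the stored part of $y$ by one place, and lower the rest of the block on $z$ by one place. Reverse these operations to move back. Raising or lowering by one place means riding on $u$ or $s$ for one step. A flip is a half turn of $(z_d,u_d)$, made when all the other digits of the block are at smaller depths. The task uses at most $CL$ pairs of consecutive slots.
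- *Slide.* Make no moves, wait $100n_j$ slots, and then change the digits.

The data of a gate never leave its range of depths.

**The schedule.** Pad programs with empty tasks so that each phase has a fixed number of tasks. Divide the active period of a gate into boundedly many equal parts, one for each task, with idle parts between them and at both ends.

A slot is *free* for a gate if no lower gate uses it and it is more than $\sqrt a$ slots from every integer time. Each task takes the earliest suitable free slots in its part.

This is always possible. Since $\log(2+F)\le2+\log m$, Lemma 8 and (3.4) show that the number of slots in the active period that are not free is at most

$$Cn_j+C\sum_{i<j}2^{j-i}\log n_i\le C'n_j.$$

Here $C'$ does not depend on $K_0$. Each part contains at least $cK_0n_j$ slots. For large $K_0$ it therefore has room for a triple $\sigma,\sigma+l,\sigma+l'$, for $Cn_j$ disjoint consecutive pairs, or for a slide. Idle parts have at least $n_j$ slots.

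By induction, the schedule of the gate at $c$ depends only on the letters on $\hat c$. Its free slots depend only on the letters on $V_{j-2}$. For $j=0$ they do not depend on the word at all.

A *run* starts at time 0 from a string $z$ describing a word $w$ and arbitrary auxiliary digits, and stops at time $|w|-1$. All steps are reversible. Below we compare two runs at the same slot number within possibly different units of time.

**Lemma 9.** *If the tracks of two runs agree to depth $S_j$, and no gate of level $j$ is active in the first run, then their letters on $V_j$ agree.*

*Proof.* The first $2a$ digits of $z$ determine the present letter. Suppose the letters on $V_{i-1}$ agree. By (3.2), the gate of level $i$ is active in both runs or in neither.

If it is inactive, the next register is in place and determines the letters on $V_i$.

If it is active, the two runs have the same gate and the same free slots. In the first and third phases the positions of the data are then known. In the second phase they are known after reading the header. Reversing the program recovers the edge, and hence the letters on $V_{i+1}$. ∎

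In particular, the tracks to depth $S_J$ determine the word and the time.

### 3.4. Geometry of the machine

For now let all strings be infinite. Measure time $\sigma$ in slots, and define the *profile* of a run by

$$\gamma_d(\sigma)=\tfrac34\max\Bigl\{d^{-2},\ \max_{(d',\sigma')}2^{-|d-d'|-|\sigma-\sigma'|}\Bigr\}.$$

The inner maximum is over the endpoints $d'$ of the ranges of all scheduled moves, with their slots $\sigma'$. A conditional flip counts whether or not it is performed. Since each slot has at most two moves,

$$\sum_d\gamma_d\le C,\qquad\tfrac14\le\gamma_{d+1}/\gamma_d\le4,\qquad|\dot\gamma_d|\le\gamma_d. \tag{3.5}$$

A move of level $j$ affects $\gamma_d(\sigma)$ only if

$$|d-d'|+|\sigma-\sigma'|\le3\log n_j. \tag{3.6}$$

In that case its gate is active, because of the idle parts. It follows that $\gamma_d=\frac34d^{-2}$ throughout the range of a slide in progress. At integer times the same equality holds for $d\le S_0$, and $\sum_{d>2a}\gamma_d\le C/a$.

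**Lemma 10.** *Suppose the tracks of two runs agree to depth $d$. During the present slot their profiles agree to depth $d+1$. They also make the same moves and slides with upper endpoint at most $d$, with the same angles and amounts.*

*Proof.* Consider a move or slide of level $j$ that is relevant to this assertion. By (3.6), $d\ge S_{j-1}-3\log n_j-1$. For $j\ge1$ this exceeds $S_{j-2}$. By Lemma 9 and (3.2), both runs are at the same task of a level $j$ gate and have the same free slots. For $j=0$ this is automatic.

The first and third phases therefore have the same schedule. In the second phase all endpoints are at least $S_{j-1}+g_j$, so $d\ge S_{j-1}+g_j/2$. The runs then share the gate and the class, and again have the same schedule. Angles and amounts depend only on digits at depths up to the upper endpoint. ∎

Put $\ell_0=1$ and $\ell_d=\ell_{d-1}(1-\gamma_d)/2$. By (3.5), $\ell_d\asymp2^{-d}$. With $x_d=(z_d,y_d,u_d,s_d)$, the position of the tracks in $\mathbb R^4$ is

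$$\Psi=\tfrac14\sum_{d\ge1}\ell_{d-1}x_d.$$

The $d$th partial sum $o_d$ is the centre of a cube of side $\ell_d$ containing $\Psi$, the *cube of depth $d$*. The concentric cube of side $\ell_{d-1}/2$ is its *frame*.

Put $E_e=\sum_{d\ge e}\gamma_d\ell_{d-1}$, so that $E_{e+1}\asymp E_e$. Summing the identity $\ell_{d-1}-2\ell_d=\gamma_d\ell_{d-1}$ shows that $\Psi$ is at distance at least $E_e/4$ from the boundary of its frame of depth $e$. Expanding the products defining $\ell_d$ gives

$$\sum_{d\ge e}\ell_{d-1}x_d=\ell_{e-1}\sum_{d\ge e}2^{e-d}x_d+O(E_e). \tag{3.7}$$

During a slide, replace the affected digits in these formulas by $(1-\theta)\,\text{old}+\theta\,\text{new}$. Here $\theta$ goes from 0 to 1 according to

$$\dot\theta=\min(\theta,1-\theta)+2^{-50n_j},$$

which takes fewer than $100n_j$ slots.

The reservoir occupies the fifth coordinate, by the same formula with the fixed profile $(d+a)^{-2}$. It stays at rest during slots. The remaining coordinates are passive.

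**Lemma 11.** *One slot can be realized, for all runs simultaneously, by a path of bounded length satisfying (2.1).*

*Proof.* We perform the moves, then the conveyor step, and then let $\sigma$ increase by one. All speeds will be bounded. Consider two points, and let $\Delta$ be their difference in $\mathbb R^4$.

For each track take the first depth at which they differ. For $z$, if this depth lies in the range $(d_1,d_2]$ of a slide in progress, replace it by $d_2$. Let $e$ be the least of these four depths. If there is no difference, then $\Delta=0$ throughout, apart from equal motions of the two points.

By Lemma 10, the profiles agree to depth $e$, and slides with upper endpoint less than $e$ are common to the two points. A common slide preserves order. Hence the frames of depth $e$ have disjoint interiors, and

$$|\Delta|\ge E/4,\qquad E:=E_e+E_e'. \tag{3.8}$$

We must prove $|\dot\Delta|\le C|\Delta|$.

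*Moves.* Rotate the cube of depth $d_1$ about its centre. Then rotate the cube of depth $d_2$ back about its own centre. At either endpoint $d$ we have $\gamma_d=3/4$, so the rotating cube stays at distance at least $c2^{-d}$ from the boundary of its frame.

If $d<e$, Lemma 10 shows that both points undergo the same rigid motion. If $d\ge e$, a rotating point has speed at most $C2^{-d}$ and stays at distance at least $c2^{-d}$ from the boundary of its frame of depth $e$. The estimate follows in both cases.

*Conveyor step.* Separate the two halves $u_1=\pm1$ by translating them in the $z$ direction. Interpolate linearly between the old and new positions, keeping the profile fixed, and translate back. Points in different halves stay a definite distance apart, first in $u$, then in $z$, and finally in $s$.

Now take two points in the same half. The track responsible for $e$ keeps its order. Both its old and its new difference are at least $cE$, so $|\Delta|\ge cE$ during the interpolation. By (3.7), the old and new differences in $u$ have the form $b_0W+O(E)$ and $b_1W+O(E)$, with the same $W$ and positive $b_0,b_1\asymp1$. Thus the velocity of this difference is $O(|W|+E)=O(|\Delta|)$. The same holds for $s$, and the other coordinates do not move.

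*Change of profile.* We have

$$\partial\Psi/\partial\gamma_d=-(\Psi-o_d)/(1-\gamma_d).$$

For $d<e$, either $o_d$ is common to the two points, or $d$ lies in the range of a slide and $\dot\gamma_d=0$. These terms contribute at most $C|\Delta|\sum\gamma_d\le C|\Delta|$. The terms with $d\ge e$ contribute at most $CE$, which is controlled by (3.8).

*Slides.* The profile on the range $(d_1,d_2]$ is $\frac34d^{-2}$. So the total displacement is at most

$$C2^{-d_1}(2^{-g_j}+d_1^{-2})\le C\gamma_{d_1}2^{-d_1}.$$

Slides with $d_1\ge e$ therefore contribute at most $CE$.

A slide with $d_1<e$ is common to the two points, and it contributes only if they differ in $z$ within its range. In that case the gap in $z$ between their cubes of depth $d_2$ is $G_\theta=(1-\theta)G_0+\theta G_1$, where $2^{-50n_j}\le G_0,G_1\le1$. Our choice of $\dot\theta$ gives

$$\dot\theta\,|G_1-G_0|\le2G_\theta\le2|\Delta|.$$

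At most one slide is of this kind. ∎

*Proof of Proposition 6.* The surface step maps products of a cube of depth $S_0$ with a reservoir interval of depth $k^+$ to similar products with depth $k^-$. Both families have complexity at most $Ca$, by Lemma 4(a),(b). We can therefore join them through a scattered family by a motion of length $Ca$.

While they are scattered, interpolate linearly between the two embeddings of the remaining reservoir digits. Corresponding gaps have comparable lengths, since $|k|\le a$, so this has bounded cost. Together with Lemma 11, a unit of time costs at most $Ca$.

Next we replace points by boxes. Use finite strings, with initial lengths at most $CNa$, long enough that all five always have at least $10S_J$ digits. After the last digit, let each coordinate range affinely over its interval. Let the passive coordinates range over a fixed interval.

The estimates survive this change. If two points differ in a track by depth $S_J+1$, their distance is at least $2^{-3S_J}$. Truncation changes positions and velocities by only $O(2^{-9S_J})$, even after the rescaling in the surface step.

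Otherwise the two points have the same word and time, and hence the same profile and string lengths. Apart from the common motions already estimated, their difference changes by increasing coordinatewise maps that alter every gap and every terminal interval by a bounded factor. So (2.1) holds again. Over a unit of time each box is mapped by the standard map.

Take as cells the $2^{8a}$ cubes of depth $2a$, multiplied by the full range of the other coordinates. Label them by the letters they encode, forgetting the added residues. The boxes belonging to different runs or times are disjoint, by Lemma 9 and reversibility.

By (3.3), a proportion at least $(1-C/a)p(w,0)$ of all strings $z$ describes $(w,0)$. Each surface step decreases the total number of digits by $k$. At integer times, the gaps below depth $2a$ remove a proportion at most $C/a$ of the volume. Hence, if $R_w$ is the number of runs over $w$, each of their boxes at time $t$ occupies a proportion at least

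$$(1-C/a)\,2^{8a}p(w,t)/R_w$$

of its cell.

Choose $M=2^{C'Na}\ge a^D\max R_w$. Divide every box over $w$ into $\lceil(M/R_w)^{1/D}\rceil^D$ equal boxes, and shrink these by a factor $1-1/a$. Do this consistently along each run, and keep $M$ of the resulting chains. This gives (i) and (ii).

Finally, within a cell, the cubes of depth $S_J$ have sides and mutual distances at least $2^{-CNa}$. Inside each of them the run boxes form a product family, as does the last subdivision. Lemma 4(a),(b) gives (iii). ∎

### 3.5. The inductive construction

Let $\mathcal O=(0,1)^D$. A *scheme* consists of the following data.

1. A smooth diffeomorphism $f$ compactly supported in $\mathcal O$.
2. A *hub*: affine embeddings $\iota_0,\dots,\iota_r:2\Omega\to\mathcal O$ with disjoint images and $\iota_{l+1}=f\iota_l$. Of the maps $\iota_0,\dots,\iota_{r-1}$, a specified number $b$ are *marked*, and these are similarities.
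3. A castle with bases $X(\lambda)$, $\lambda\in\Lambda$, and heights $h(\lambda)\in\{h,h+1\}$. Both heights occur, and $h>r$. The levels $0\le l<h(\lambda)-r$ form the *core*.
4. Two families $\operatorname{Dep}(\lambda,i)$ and $\operatorname{Arr}(\lambda,i)$, $1\le i\le M$, of complexity at most $K$. The map $\iota_0^{-1}f^{h(\lambda)-r}\iota_r$ takes the first box onto the second by the standard map, and all intermediate iterates are affine on it. For core levels $l$, the sets
$$R(\lambda,i,l)=f^l\iota_r\operatorname{Dep}(\lambda,i)$$
are pairwise disjoint, and for $l>0$ they miss the hub.
5. A nonzero finite measure $\tilde\mu\ll\mu$ carried by the core, of the form
$$\tilde\mu(T^lE)=\pi_\lambda(l)\,\nu(E),\qquad E\subset X(\lambda),$$
with $\pi_\lambda$ a probability vector, such that
$$\operatorname{vol}R(\lambda,i,l)\ge\tilde\mu(T^lX(\lambda))/M. \tag{3.9}$$

The scheme is *$\delta$-good* if

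$$b\ge\delta^{-6},\qquad K\le\delta b,\qquad\log|\Lambda|\le\delta^4b/2.$$

**Proposition 12.** *Let $\delta$ be a sufficiently small power of $1/2$, with threshold depending only on $D$. Given a $\delta$-good scheme and a finite partition $\mathcal P$ of $X$, there are a $\delta/2$-good scheme and a collection of old columns, called heavy, with these properties.*

(a) *$f'=f\circ g$, where $g$ is supported in the old marked cubes and $\|g-\mathrm{id}\|_{C^1}\le C\delta$.*

(b) *$\|\tilde\mu'-\tilde\mu\|\le C\delta\|\tilde\mu\|$, and $\tilde\mu'$ is carried by the heavy columns. These lie in the new core and contain no end of a new column.*

(c) *On heavy columns, the new label and level determine the atom of $\mathcal P$. For a point in the old core of a heavy column, all its new sets $R$ lie in a single one of its old sets $R$, and have at most half the diameter of that set.*

*Proof.* Put $a=\lceil\delta^4b\rceil\ge\delta^{-2}$. Fix *default* labels $\lambda_0,\lambda_1$ of heights $h,h+1$.

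**The new castle.** Apply Lemma 2 to $\nu$, obtaining $U$. Apply Lemma 3 to $\tilde\mu$, with $H$ very large compared with all the old data. Put

$$N=\lceil H/h\rceil,\qquad L=2\lfloor\delta H/4h\rfloor.$$

In a new column of height $H'$, call an old column *inner* if it lies in the levels $[\delta H,H'-\delta H)$. Call it *heavy* if in addition its base point lies in $U$. The heavy columns carry all but $C\delta\|\tilde\mu\|$ of $\tilde\mu$, and each new column contains $o(N)$ of them.

Replace every other inner column by the default label of the same height. Then use default labels to fill the levels from $h$ up to the first inner column, and from the last inner column up to $H'-(L-1)h$. This is possible because both lengths exceed $h^2$. We obtain a word of old labels of length between $N/3$ and $N$. Let $\tau_t$ be the level at which its $t$th label begins.

Partition the new base according to this word and its heavy positions. At a heavy position let $m_t(x)$ be the $\mu$-density of $E\mapsto\nu(T^{\tau_t}E)$. At other positions put $m_t=0$. Let $\tilde p_t(x)=2^{\delta e_t(x)}$, with $e_t$ an integer, be the least such power that is at least

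$$\max\Bigl\{\delta\|\nu\|/N,\ \max_{t'}\delta^{|t-t'|}m_{t'}(x)\Bigr\}.$$

Then

$$\tilde p_t\ge m_t,\qquad\sum_t\int\tilde p_t\,d\mu\le(1+C\delta)\|\nu\|,\qquad|e_{t+1}-e_t|\le\delta^{-2}. \tag{3.10}$$

The *record* of a column consists of its height, its word, its heavy positions, the $\mathcal P$-names of its heavy columns, and the integers $e_t-e_0$. Only $o(N)$ positions are heavy. So, for large $H$, the number of records is at most $2^{CN\log(1/\delta)}$.

For a record $\omega$ of positive measure, let $\tilde p(\omega,t)$ be the integral of $\tilde p_t$ over its base. Split that base into $M$ parts of equal mass for $\tilde p_0\,d\mu$. The new labels are the pairs $(\omega,i)$ with $1\le i\le M$.

**Applying the machine.** Let $\varphi_t\in[1,2)$ be 2 raised to the fractional part of $\delta(e_t-e_0)$. Put

$$p(\omega,t)=\frac{\tilde p(\omega,t)}{\Pi\,\varphi_t},$$

with $\Pi$ chosen to make the total weight 1. Consecutive weights have ratios $2^{k_t}$, where $k_t$ is an integer and $|k_t|\le a$.

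Form a word whose $t$th letter contains the old label, $\varphi_t$, $k_t$, and flags indicating whether $t$ is first or last. Add $C\log(1/\delta)$ further digits to each letter, so that the word spells out an index of $\omega$. The words are now distinct, and the alphabet has at most $2^a$ letters. Apply Proposition 6, and write $M'$ for the integer it provides.

Divide a proportion $1-\delta$ of each $\operatorname{Dep}(\lambda,i)$ into evenly spaced slabs. Use one slab for each cell $\Gamma$ whose letter has old label $\lambda$, with width proportional to the value $\varphi(\Gamma)$ in that letter. Divide $\operatorname{Arr}(\lambda,i)$ in the same way. This gives one copy of the machine for each $i$. In the pair of boxes indexed by $(\lambda_0,1)$, reserve one more slab of relative width $\delta/2$.

The reserved slab will contain the new hub. Identify it with $\Omega$. For $l\le L/2$, let $C_l$ and $C_{L+1-l}$ be the cubes of side $10^{-l-1}$ centred at $10^{-l}\mathbf e_1$ and $10^{-l}\mathbf e_2$. Linear interpolation is a motion of bounded length taking $C_l$ to $C_{l+1}$ for all $l<L$.

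In the central half of $C_1$, choose a grid of boxes indexed by $i$ and the cells flagged last. In the central half of $C_L$, choose a grid indexed by $i$ and the cells flagged first.

We now construct a motion from the arrival boxes to the departure boxes that does the following:

- runs every copy of the machine for one step;
- takes $C_l$ to $C_{l+1}$ for $l<L$;
- takes the last cells into their boxes in $C_1$;
- takes the boxes in $C_L$ onto the corresponding first cells.

To do so, first use Lemma 4 to reach a scattered family. It has one cube for each copy of the machine, one for the reserved slab, and separate cubes for the pieces in the last two items. Run the inner motions there. Then use Lemma 4 again to reach the departure boxes.

In these two applications the cubes $C_l$ travel together in one box. The box $\Omega\cap\{x_2\le0.02\}$ contains $C_1,\dots,C_{L-1}$ and misses $C_L$. The box $\Omega\cap\{x_1\le0.02\}$ contains $C_2,\dots,C_L$ and misses $C_1$. All the families involved thus have complexity at most $C(K+a)$, independently of $L$ and $N$. The motion has length at most $C(K+a)\le C\delta b$.

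By Lemma 5, realize this motion in half of the marked cubes of the old hub. Use the other half for a pause at the scattered stage. Conjugating the resulting maps by the marked similarities gives $g$, and proves (a).

**The new scheme.** The new hub is the orbit of $C_1$, starting in the departure slab and ending when it reaches $C_L$ in that slab. Its length is $r'=(L-1)h$. Mark the times of the pauses, when it is a round cube. Then

$$b'\ge c\,\delta Nb.$$

For the new label $(\omega,i)$ and an index $i'\le M'$, the departure box is the copy of $B(\omega,0,i')$ in the appropriate box of $C_L$. The arrival box is the copy in $C_1$ of the last box of the same chain.

The orbit between them follows $\lambda_0$ and then the prescribed word, always with old index $i$ during the word. This takes $H'-r'$ steps. All iterates are affine on these boxes. The required disjointness follows from that of the old sets $R$ and from injectivity of the motion. Proposition 6(i) gives (c).

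For large $N$, Proposition 6(iii) and Lemma 4 give

$$K'\le C(Na+K)\le CNa,\qquad\log|\Lambda'|\le CN\log(1/\delta).$$

Hence $K'/b'\le C\delta^3$ and $\delta^4b'\ge cN/\delta$. For small $\delta$ and large $N$, the three inequalities of $\delta/2$-goodness follow.

**The new measure.** Put

$$Z(\lambda)=\Pi\,2^{-8a}\sum_\Gamma\varphi(\Gamma),$$

summing over the cells with old label $\lambda$. By Proposition 6(i), a new box at a position $t$ with old label $\lambda$ occupies a proportion at least

$$(1-2\delta)\,\frac{\tilde p(\omega,t)}{M'Z(\lambda)} \tag{3.11}$$

of the old box containing it. Write $\nu_\lambda=\nu(X(\lambda))$ and $\vartheta_\lambda=(1-2\delta)\min(1,\nu_\lambda/Z(\lambda))$.

For a heavy position with old label $\lambda$, and a subset $E$ of the corresponding new base, define

$$\tilde\mu'(T^{\tau_t+l}E)=\vartheta_\lambda\,\pi_\lambda(l)\int_E\tilde p_t\,d\mu.$$

Set $\tilde\mu'=0$ elsewhere. Since $\tilde p_t/\tilde p_0$ is constant on each new base, this measure has the form required of a scheme. Multiplying (3.11) by the old inequality (3.9) proves the new inequality (3.9).

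It remains to compare the two measures. The boxes of the machine are disjoint, so the proportion of cells labelled by any letter is at least $1-\delta$ times the weight of that letter. These proportions sum to at most 1, and $\varphi<2$. Let $\nu_\lambda^{\mathrm h}$ be the mass of the heavy columns with label $\lambda$. Using (3.10), we obtain

$$Z(\lambda)\ge(1-\delta)\nu_\lambda^{\mathrm h},\qquad\sum_\lambda Z(\lambda)\le(1+C\delta)\|\nu\|.$$

Also $\nu_\lambda\ge\nu_\lambda^{\mathrm h}$ and $\sum\nu_\lambda^{\mathrm h}\ge(1-C\delta)\|\nu\|$. Therefore

$$\sum_\lambda\nu_\lambda\Bigl(1-\min\Bigl(1,\frac{\nu_\lambda}{Z(\lambda)}\Bigr)\Bigr)\le\sum_\lambda\bigl(Z(\lambda)-\nu_\lambda\bigr)_+\le C\delta\|\nu\|.$$

On heavy columns $\tilde\mu'\ge\vartheta_\lambda\tilde\mu$. Thus $\|(\tilde\mu-\tilde\mu')_+\|\le C\delta\|\tilde\mu\|$. By (3.10), $\|\tilde\mu'\|\le(1+C\delta)\|\tilde\mu\|$. These two bounds prove (b). ∎

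### 3.6. Proof of Theorem 1

**Choice of the first scheme.** Fix a small $\delta_0$, a power of $1/2$, and a cube in $\mathcal O$ of volume $1-\delta_0$. Outside this cube place $b+1$ small disjoint cubes as the hub, with $b=r$ large.

Take a castle with two towers, of heights $r+2$ and $r+3$. Let $M=1$, and use two fixed disjoint cubes in $\Omega$ as departure and arrival boxes. Route the first departure box through the large cube. Route the second through two further small cubes.

Any prescription of homotheties from finitely many disjoint cubes onto disjoint cubes extends to a smooth diffeomorphism compactly supported in $\mathcal O$. This gives $f_0$. Let $\tilde\mu_0$ be a multiple of $\mu$ on level 1 of the first tower, of total mass $1-\delta_0$. For large $b$ this scheme is $\delta_0$-good.

**Passing to the limit.** Apply Proposition 12 repeatedly, with $\delta_k=2^{-k}\delta_0$ and increasing finite partitions $\mathcal P_k$ that separate points.

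On the support of the $k$th perturbation $g_k$, the map $f_k$ is locally affine. Hence $Df_{k+1}=Df_k\,Dg_k$. Since $\sum\delta_k<\infty$, the maps $f_k$ converge in $C^1$ to a diffeomorphism $f$. The measures $\tilde\mu_k$ converge in total variation to a measure $\tilde\mu_\infty\ll\mu$ of mass at least $1-C\delta_0$.

Let $G$ be the set of points whose column in the $k$th castle is heavy for all large $k$. By Proposition 12(b) and the Borel–Cantelli lemma, $G$ carries $\tilde\mu_\infty$. For large $k$, a point of $G$ lies in the core of its $k$th column and at neither end of it. So $G$ is invariant, and by ergodicity it is $\mu$-conull.

For $x\in G$ and large $k$, let $R_k(x)=\bigcup_iR(\lambda,i,l)$, where $(\lambda,l)$ is the label and level of $x$ in the $k$th scheme. By Proposition 12(c), these compact sets eventually decrease, and their diameters tend to zero. Let $\Phi(x)$ be their common point.

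The map $\Phi$ is Borel. For large $k$ we have $f_kR_k(x)=R_k(Tx)$, and therefore $f\Phi=\Phi T$. If $\Phi(x)=\Phi(x')$, the two points have the same label and level for all large $k$. By (c), they lie in the same atom of every $\mathcal P_k$. Thus $\Phi$ is injective.

For an open set $O$, (3.9) and the disjointness of the sets $R$ give

$$\tilde\mu_k\{x:R_k(x)\subset O\}\le\operatorname{vol}(O).$$

By Fatou's lemma and convergence in total variation, $\tilde\mu_\infty(\Phi^{-1}O)\le\operatorname{vol}(O)$. Hence $\Phi_*\tilde\mu_\infty\le\operatorname{vol}$.

If $E$ has zero volume, so does $\bigcup_nf^nE$. The preimage of this union is invariant and $\tilde\mu_\infty$-null, so it is $\mu$-null by ergodicity. Therefore $\Phi_*\mu\ll\operatorname{vol}$.

Let $Y$ be the set where the density of $\Phi_*\mu$ is positive. Since $\Phi_*\mu$ is nonsingular for $f$, we may make $Y$ invariant by changing a null set. Then $\Phi$ is an isomorphism onto $(Y,\operatorname{vol}|_Y,f)$, and

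$$\operatorname{vol}(Y)\ge\|\tilde\mu_\infty\|\ge1-C\delta_0.$$

Finally, the complement of the cut locus of a point in $\mathcal M$ is diffeomorphic to $\mathbb R^D$ and has full volume. So there is a smooth embedding of $[0,1]^D$ whose image misses less than $\varepsilon/2$ of the volume. Transport $f$ by this embedding and extend it by the identity. Taking $\delta_0$ small completes the proof. ∎

## 4. Concluding remarks

The absence of an invariant probability is used only in Lemma 2. It replaces the entropy condition that is necessary for probability preserving systems. Proposition 6 is a finite statement and involves no ergodic theory.

Three questions are left open here.

- Can $Y$ be taken to have full volume? The construction gives no control of the dynamics in the gaps between boxes.
- Can the dimension be lowered? We use four coordinates for the tracks and one for the reservoir, which absorbs the Radon–Nikodym derivative.
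- Which type III transformations are isomorphic to $C^1$ Anosov diffeomorphisms, as the examples of [K2] are? Our moves rotate expanding and contracting directions into neutral ones, so the method does not preserve cone fields.
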